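\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.8em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mc}{M_\phi^{\mathrm{crit}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}

\title[The Rajchman property of critical chaos]
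{A One-Point Proof That Critical Gaussian Multiplicative Chaos
on the Circle Is Rajchman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cai, Chen, Fang and Guo that the
critical Gaussian multiplicative chaos \(\Mc\) of the exact log-correlated
field on the circle is almost surely Rajchman. The same argument yields,
almost surely,
\[
(\log|n|)^{\alpha}\,\widehat{\Mc}(n)\longrightarrow0
\qquad\text{as }|n|\to\infty,\quad\text{for every }\alpha<\tfrac12 .
\]
The key estimate is the \(p\)-th moment of the truncated derivative density at
a single point, with \(1<p<3/2\), and it follows from the reflection principle.
An elementary martingale inequality converts it into a bound for exponentially
many frequencies at once. From the theory of critical chaos we use only the
standard construction of the measure.
\end{abstract}
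\maketitle

\section{Introduction and main result}

\subsection{The problem and the main theorem}

Critical Gaussian multiplicative chaos has no atoms, but it lives on a set of
Hausdorff dimension zero \cite{Powell}. Its Fourier coefficients therefore
cannot decay like a power of the frequency, and it is not evident that they
decay at all. Cai, Chen, Fang and Guo \cite{CCFG} proved that on the circle
they do. The purpose of this paper is to give a much shorter proof.

Let \(\T=\R/2\pi\Z\), and let \(\phi\) be a centered generalized Gaussian
field on \(\T\) such that
\[
\E[\phi(\theta)\phi(\theta')]=\log\frac1{|e^{i\theta}-e^{i\theta'}|}.
\]
Fix a smooth probability density \(\rho\) supported in \([-1,1]\), and put
\(\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)\). For a centered
Gaussian field \(\Phi\) on \(\R\) or \(\T\), write
\(\Phi^\varepsilon=\rho_\varepsilon*\Phi\) and
\[
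M_\varepsilon[\Phi](\mathrm{d}x)
=\sqrt{\log(1/\varepsilon)}\,
\exp\bigl(\sqrt2\,\Phi^\varepsilon(x)-\E[\Phi^\varepsilon(x)^2]\bigr)\dd x .
\]

\begin{definition}\label{def:chaos}
The canonical critical chaos \(\Mc\) is the weak limit in probability of
\(M_\varepsilon[\phi]\) as \(\varepsilon\downarrow0\).
\end{definition}

This limit exists and is the same for all compactly supported smooth
mollifiers \cite{JS,JSW}. A finite measure \(\nu\) on \(\T\) is
\emph{Rajchman} if \(\widehat\nu(n)=\int e^{in\theta}\,\nu(\mathrm{d}\theta)\)
tends to zero as \(|n|\to\infty\).

\begin{theorem}\label{thm:main}
For every \(0\le\alpha<1/2\), almost surely,
\[
\lim_{|n|\to\infty}(\log|n|)^{\alpha}\,\widehat{\Mc}(n)=0 .
\]
In particular, \(\Mc\) is almost surely Rajchman.
\end{theorem}

The case \(\alpha=0\) is the main theorem of \cite{CCFG}.

\subsection{Previous work}

Garban and Vargas \cite{GV} proved that subcritical chaos on the circle is
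Rajchman and asked about the critical case. The subcritical Fourier dimension
was found by Lin, Qiu and Tan \cite{LQT}, who developed the vector-valued
martingale method of Chen, Han, Qiu and Wang \cite{CHQW}; see also Orsoni and
Verreault \cite{OV}. For a critical star-scale field on an interval, Arguin
and Hamdan \cite{AH} obtained decay in probability, with every logarithmic
exponent below \(1/4\).

Three papers establish almost-sure decay at criticality. The first,
\cite{CCFG}, discards the cells of large mass and applies Bernstein's
inequality to the others. The discarded mass is controlled by regressing the
field on a Bessel path under a rooted law. Wong \cite[Theorem~1.8]{Wong}
obtained every exponent \(\alpha<1/2\) for star-scale fields in all
dimensions. He uses random shifts to reduce the problem to power variations of
the limiting measure, which he estimates through the tail of critical chaos
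and Poisson approximation. Finally, Cai, Chen, Fang and Guo
\cite[Theorem~B]{CCFG2}, building on \cite{CCFG}, proved a sharp integral test
on the circle. It implies Theorem~\ref{thm:main} and shows that the conclusion
fails for \(\alpha=1/2\). Thus only the proof given here is new.

Several of its ingredients come from these works. As in \cite{CCFG}, we
compare the truncated derivative martingale of \cite{DRSV1} with its value at
a coarse time, and integrate by parts there. Cutting martingale increments
into even and odd dyadic cells and summing their \(p\)-th moments is the
scheme of \cite{LQT}. The use of sums of powers to control critical Fourier
coefficients appears in \cite{Wong}, and a second-moment counterpart of
Lemma~\ref{lem:onepoint} appears in \cite[Section~3]{CCFG2}. The two-sided
covariance correction in Section~\ref{sec:transfer} is the device behind
\cite[Theorem~A]{JSW}, and is also used in \cite{CCFG2}.

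\subsection{Why a small exponent suffices}

The Fourier coefficients of the truncated martingale are sums of martingale
differences, one for each dyadic cell. For every \(p>1\), the \(p\)-th moments
of the differences beyond level \(N\) add up to \(O(N^{-1/2})\), with an
exponent that does not depend on \(p\). For \(p\le2\), taking a maximum over
\(e^{O(N)}\) frequencies costs a factor \(N^{1-1/p}\). The resulting bound is
\[
N^{1-1/p}\bigl(N^{-1/2}\bigr)^{1/p}=N^{1-3/(2p)}.
\]
For \(p=2\) this grows, but for \(p<3/2\) it decays. With such an exponent the
large cells need not be removed, so there is no need to study them.

\subsection{Main steps}

We work first with a compact-range star-scale field on the line.

\step{One-point moments.}
An exponential tilt expresses the \(p\)-th moment of the truncated density
through Brownian motion killed at zero. Its transition density supplies the
summable factor \(t^{-3/2}\).

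\step{Annular cancellation.}
A maximal inequality controls everything added after level \(N\), uniformly
over \(8^N\le|n|<8^{2N}\). At these frequencies the smooth density of level
\(N\) is negligible. The annuli are so wide that only \(N=1,2,4,\ldots\) are
needed, and along this sequence every negative power of \(N\) is summable.

\step{Transfer to the circle.}
On an arc, the two fields have the same law once an independent smooth field
is added to each. This multiplies each chaos by a smooth positive function,
which preserves the decay.

\subsection{Scope and organization}

Apart from the existence of \(\Mc\), the only result on chaos that we quote is
Theorem~\ref{thm:construction}, the published construction of the critical
measure. No result of \cite{CCFG,CCFG2,Wong} is used.
Section~\ref{sec:field} recalls the construction, and
Section~\ref{sec:onepoint} proves the moment estimate.
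Section~\ref{sec:annular} proves Fourier decay on the line, and
Section~\ref{sec:transfer} deduces Theorem~\ref{thm:main}.

\section{The compact-range field on the line}\label{sec:field}

\subsection{The scale field and its critical chaos}

Fix an even, nonnegative, positive-definite function \(k\in C^\infty(\R)\)
that vanishes outside \((-1,1)\) and has \(k(0)=1\). The normalized
convolution square of an even bump function will do. Let \(X_t(x)\),
\(t\ge0\), \(x\in\R\), be the continuous centered Gaussian field with
\[
\E[X_t(x)X_{t'}(y)]=\int_0^{t\wedge t'}k\bigl(e^s(x-y)\bigr)\dd s,
\]
and let \((\F_t)\) be its natural filtration. Three properties can be read off
from the covariance.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item For each \(x\), the process \(X_t(x)\) is a standard
\((\F_t)\)-Brownian motion.
\item The field \((X_{t+s}-X_t)_{s\ge0}\) is independent of \(\F_t\). Its
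restrictions to sets at mutual distance at least \(e^{-t}\) are mutually
independent.
\item For each \(t\), the function \(X_t\) is almost surely smooth, and
\(\partial_xX_t(x)\) is a centered Gaussian variable of variance
\(|k''(0)|(e^{2t}-1)/2\).
\end{enumerate}
As \(t\to\infty\), \(X_t\) converges to a generalized field \(X\) with
covariance \(K(x-y)\), where
\begin{equation}\label{eq:K}
K(h)=\int_0^\infty k(e^sh)\dd s=\int_{|h|}^\infty\frac{k(v)}{v}\dd v .
\end{equation}
Put \(W_t(x)=e^{\sqrt2X_t(x)-t}\).

\begin{theorem}[Construction of critical chaos \cite{DRSV1,DRSV2,JS,Lacoin}]
\label{thm:construction}
There is a locally finite positive random measure \(\mu\) on \(\R\) such that
the following hold, with measures tested against \(C_c(\R)\).
\begin{enumerate}
\item Almost surely,
\(\sup_{t\ge0}\sup_{x\in[0,1]}(X_t(x)-\sqrt2\,t)<\infty\) and
\(\int_0^1W_t(x)\dd x\to0\).
\item Almost surely, \((\sqrt2\,t-X_t(x))W_t(x)\dd x\to\mu\) as
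\(t\to\infty\).
\item In probability, \(M_\varepsilon[X]\to\sqrt{2/\pi}\,\mu\) as
\(\varepsilon\downarrow0\).
\end{enumerate}
\end{theorem}

All three statements are proved for this class of kernels in \cite{Lacoin}.
In the numbering of its arXiv version, see Proposition~2.4 and Corollary~2.5
for (i), Theorem~1.7 for (ii), and Theorem~1.3 with Section~5 for (iii).

\subsection{The positive truncation}

For \(\beta>0\), define
\[
R_t(x)=\beta+\sqrt2\,t-X_t(x),
\qquad
F_t(x)=R_t(x)W_t(x)\one_{\{R_s(x)>0\text{ for all }s\le t\}} .
\]
By (P1), the process
\(R_tW_t=(\beta-\partial_\gamma)e^{\gamma X_t-\gamma^2t/2}|_{\gamma=\sqrt2}\)
is a continuous martingale at each \(x\). Stopping it at its first zero gives
\(F_t(x)\), which is therefore a nonnegative \((\F_t)\)-martingale.

Let \(E_\beta\) be the event that \(R_t(x)>0\) for all \(t\ge0\) and
\(x\in[0,1]\). By Theorem~\ref{thm:construction}(i), almost surely \(E_\beta\)
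occurs for some integer \(\beta\). On \(E_\beta\) we have \(F_t=R_tW_t\) on
\([0,1]\). Hence (i) and (ii) give, for every \(u\in C_c((0,1))\),
\begin{equation}\label{eq:limit}
\int uF_t\dd x\longrightarrow\int u\dd\mu
\qquad\text{almost surely on }E_\beta .
\end{equation}

Fix a nonzero cutoff \(\psi\in C_c^\infty((0,1))\) with \(0\le\psi\le1\).
Functions and measures supported in \((0,1)\) will also be regarded as
measures on \(\T\). Constants \(C\) depend only on \(k\), \(\psi\), \(\beta\)
and the exponent \(p\) introduced next.

\section{One-point moments and cell increments}\label{sec:onepoint}

\begin{lemma}\label{lem:onepoint}
Let \(p>1\). For all \(t>0\) and \(x\in\R\),
\[
\E[F_t(x)^p]\le Ce^{(p-1)t}\,t^{-3/2}.
\]
\end{lemma}

\begin{proof}
Under the probability measure \(W_t(x)\dd\mathbb{P}\), the process
\((R_s(x))_{s\le t}\) is a Brownian motion started at \(\beta\), by Girsanov's
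theorem. By the reflection principle, this motion killed at zero has at time
\(t\) the density
\[
\frac{e^{-(r-\beta)^2/(2t)}}{\sqrt{2\pi t}}\bigl(1-e^{-2\beta r/t}\bigr)
\le\beta r\,t^{-3/2},
\qquad r>0 .
\]
In \(F_t^p\), use one factor \(W_t\) for the change of measure, and substitute
\(W_t=e^{t+\sqrt2(\beta-R_t)}\) in the remaining factor \(W_t^{p-1}\). This
gives
\[
\E[F_t(x)^p]
\le e^{(p-1)t}\,\beta t^{-3/2}
\int_0^\infty r^{p+1}e^{\sqrt2(p-1)(\beta-r)}\dd r .
\]
The integral is finite because \(p>1\).
\end{proof}

For \(m\ge1\), put \(t_m=m\log2\) and \(f_m=F_{t_m}\). Let \(\mathcal{P}_m\)
be the set of cells \([j2^{-m},(j+1)2^{-m})\), \(0\le j<2^m\), of level \(m\).
A cell is called even or odd according to the parity of \(j\). For
\(I\in\mathcal{P}_m\), set
\[
\xi_I=\int_I|f_{m+1}-f_m|\dd x .
\]

\begin{corollary}\label{cor:cells}
For \(p>1\) and \(N\ge1\),
\[
\sum_{m\ge N}\sum_{I\in\mathcal{P}_m}\E[\xi_I^p]\le CN^{-1/2}.
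\]
\end{corollary}

\begin{proof}
H\"older's inequality, the nonnegativity of \(f_m\), and
Lemma~\ref{lem:onepoint} give
\[
\sum_{I\in\mathcal{P}_m}\E[\xi_I^p]
\le2^{-(p-1)m}\int_0^1\E\bigl[f_{m+1}^p+f_m^p\bigr]\dd x
\le Cm^{-3/2}.
\]
Now sum over \(m\ge N\).
\end{proof}

\section{Annular cancellation and Fourier decay on the line}
\label{sec:annular}

\subsection{A maximal inequality}

The next lemma is a form of the martingale type \(p\) inequality for
finite-dimensional \(\ell^\infty\) spaces; see \cite{Pisier} for the general
theory. We prove it with an exponential supermartingale of the kind used for
\(p=2\) in \cite{BT}.

\begin{lemma}\label{lem:maximal}
Let \(1<p\le2\). For \(1\le a\le J\), let \((d_q^a)_{1\le q\le Q}\) be real
martingale differences for a filtration \((\G_q)_{0\le q\le Q}\). Suppose that
\(|d_q^a|\le\xi_q\) for all \(a\), where \(\xi_q\in L^p\). Then, for every
\(\lambda>0\),
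\[
\E\max_{a\le J}\sum_{q}d_q^a
\le\frac{\log J}{\lambda}+2\lambda^{p-1}\sum_q\E[\xi_q^p].
\]
\end{lemma}

\begin{proof}
After multiplying \(d_q^a\) and \(\xi_q\) by \(\lambda\), we may take
\(\lambda=1\). For real \(y\),
\[
e^{y-|y|^p}\le1+y+|y|^p .
\]
Indeed, if \(|y|\le1\), then \(e^y\le1+y+y^2\le1+y+|y|^p\). If \(|y|>1\), the
left side is at most \(1\) and the right side is at least \(1\). Consequently,
\[
\E\bigl[e^{d_q^a-|d_q^a|^p}\bigm|\G_{q-1}\bigr]
\le1+\E[\xi_q^p\mid\G_{q-1}]
\le\exp\bigl(\E[\xi_q^p\mid\G_{q-1}]\bigr).
\]
By successive conditioning,
\(\exp\sum_q(d_q^a-|d_q^a|^p-\E[\xi_q^p\mid\G_{q-1}])\) has expectation at
most \(1\). With \(S^a=\sum_qd_q^a\) and
\(V=\sum_q(\xi_q^p+\E[\xi_q^p\mid\G_{q-1}])\), it follows that
\(\E e^{S^a-V}\le1\). Jensen's inequality now gives
\[
\exp\Bigl(\E\max_aS^a-\E V\Bigr)\le\sum_a\E e^{S^a-V}\le J .
\]
Since \(\E V=2\sum_q\E[\xi_q^p]\), the lemma follows.
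\end{proof}

\subsection{Uniform annular approximation}

For \(N\ge1\), define
\[
\Lambda_N=\{n\in\Z:8^N\le|n|<8^{2N}\}.
\]

\begin{proposition}\label{prop:fine}
Let \(1<p\le2\). For all integers \(L>N\ge1\),
\[
\E\max_{n\in\Lambda_N}
\bigl|\widehat{\psi f_L}(n)-\widehat{\psi f_N}(n)\bigr|
\le CN^{1-3/(2p)} .
\]
\end{proposition}

\begin{proof}
For \(I\in\mathcal{P}_m\), put
\[
D_I(n)=\int_Ie^{inx}\psi(x)\bigl(f_{m+1}(x)-f_m(x)\bigr)\dd x .
\]
Then \(|D_I(n)|\le\xi_I\), and \(\E[D_I(n)\mid\F_{t_m}]=0\) by the martingale
property and Fubini's theorem. The difference to be estimated is the sum of
\(D_I(n)\) over all cells of levels \(N\le m<L\). It suffices to treat the
cells of one parity. List them as \(I_1,\ldots,I_Q\), by increasing level and
from left to right within each level.

We check that the \(D_{I_q}(n)\) are martingale differences. For
\(I\in\mathcal{P}_m\), let
\[
\mathcal{N}_I=\sigma\bigl(X_t(x)-X_{t_m}(x):t_m\le t\le t_{m+1},\ x\in I\bigr),
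\]
so that \(D_I(n)\) is measurable for \(\F_{t_m}\vee\mathcal{N}_I\). Cells of
level \(m\) and equal parity are at distance at least \(2^{-m}=e^{-t_m}\). By
(P2), their sigma-algebras \(\mathcal{N}_I\) and \(\F_{t_m}\) are mutually
independent. If \(I_q\) has level \(m\), let \(\G_{q-1}\) be generated by
\(\F_{t_m}\) and the \(\mathcal{N}_I\) of the earlier listed cells of level
\(m\). Put \(\G_Q=\F_{t_L}\). Then \((\G_q)\) is a filtration, \(D_{I_q}(n)\)
is \(\G_q\)-measurable, and independence gives
\[
\E[D_{I_q}(n)\mid\G_{q-1}]=\E[D_{I_q}(n)\mid\F_{t_m}]=0 .
\]

Apply Lemma~\ref{lem:maximal} to the sequences
\(\operatorname{Re}(\zeta D_{I_q}(n))\), indexed by \(n\in\Lambda_N\) and
\(\zeta\in\{\pm1,\pm i\}\). There are at most \(8^{2N+1}\) of them, and
\(|z|\le2\max_\zeta\operatorname{Re}(\zeta z)\) for every complex \(z\). By
Corollary~\ref{cor:cells},
\[
\E\max_{n\in\Lambda_N}\Bigl|\sum_qD_{I_q}(n)\Bigr|
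\le C\bigl(\lambda^{-1}N+\lambda^{p-1}N^{-1/2}\bigr).
\]
Take \(\lambda=N^{3/(2p)}\).
\end{proof}

\subsection{The coarse density and the theorem on the line}

\begin{lemma}\label{lem:coarse}
For every \(N\ge1\),
\[
\E\Bigl[\one_{E_\beta}\max_{n\in\Lambda_N}
\bigl|\widehat{\psi f_N}(n)\bigr|\Bigr]\le CN2^{-N}.
\]
\end{lemma}

\begin{proof}
Let \(t=t_N\). On \(E_\beta\), the function \(\psi f_N\) equals the smooth
compactly supported function \(H=\psi R_tW_t\), whose derivative is
\[
H'=\bigl(\psi'R_t+\psi\,(\sqrt2R_t-1)\,\partial_xX_t\bigr)W_t .
\]
At each point, \(\|R_t\|_{L^4(\mathbb{P})}\le CN\) and
\(\|W_t\|_{L^2(\mathbb{P})}=2^N\), while
\(\|\partial_xX_t\|_{L^4(\mathbb{P})}\le C2^N\) by (P3). H\"older's inequality
gives \(\E\int|H'|\dd x\le CN4^N\). Integration by parts gives
\(|\widehat H(n)|\le8^{-N}\int|H'|\dd x\) for all \(n\in\Lambda_N\).
\end{proof}

For \(\alpha\ge0\), let \(\mathcal{R}_\alpha\) be the set of finite positive
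measures \(\nu\) on \(\T\) with \((\log|n|)^\alpha\,\widehat\nu(n)\to0\) as
\(|n|\to\infty\). It is a Borel set for the weak topology, since each map
\(\nu\mapsto\widehat\nu(n)\) is continuous.

\begin{theorem}\label{thm:line}
For every \(0\le\alpha<1/2\), almost surely \(\psi\mu\in\mathcal{R}_\alpha\).
\end{theorem}

\begin{proof}
Choose \(p\in(1,3/2)\) so that \(\delta=3/(2p)-1>\alpha\), and put
\(A_N=\max_{n\in\Lambda_N}|\widehat{\psi\mu}(n)|\). Fix \(\beta\), and let
\(L\to\infty\) in Proposition~\ref{prop:fine}. By \eqref{eq:limit}, Fatou's
lemma and Lemma~\ref{lem:coarse},
\[
\E[\one_{E_\beta}A_N]\le CN^{-\delta}.
\]
Therefore \(\one_{E_\beta}\sum_{j\ge0}2^{j\alpha}A_{2^j}\) has finite
expectation, so \(2^{j\alpha}A_{2^j}\to0\) almost surely on \(E_\beta\).
Taking the union over integer \(\beta\) shows that this holds almost surely.
Every \(n\) with \(|n|\ge8\) lies in some \(\Lambda_{2^j}\), and there
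\(\log|n|\le2^{j+1}\log8\). The theorem follows.
\end{proof}

\section{Transfer to the circle field}\label{sec:transfer}

\subsection{Smooth multipliers and covariance correction}

\begin{lemma}\label{lem:multiplier}
If \(\nu\in\mathcal{R}_\alpha\) and \(w\in C^\infty(\T)\) is nonnegative, then
\(w\nu\in\mathcal{R}_\alpha\).
\end{lemma}

\begin{proof}
Write \(w(\theta)=\sum_jw_je^{ij\theta}\), so that
\(\widehat{w\nu}(n)=\sum_jw_j\widehat\nu(n+j)\). The terms with
\(|j|\le|n|/2\) contribute \(o((\log|n|)^{-\alpha})\), because
\(\sum_j|w_j|<\infty\). The others contribute \(O(1/|n|)\), because
\(\widehat\nu\) is bounded and \(w_j\) decays rapidly.
\end{proof}

\begin{proposition}\label{prop:transfer}
There are random smooth strictly positive functions \(w_+\) and \(w_-\) on
\(\T\), defined on extensions of the probability spaces, such that
\[
w_-\,\psi\Mc\ \stackrel{\mathrm{law}}{=}\ \sqrt{2/\pi}\;w_+\,\psi\mu .
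\]
\end{proposition}

\begin{proof}
Consider the difference of the two covariances,
\[
g(h)=-\log|2\sin(h/2)|-K(h),\qquad0<|h|\le\pi .
\]
By \eqref{eq:K}, the even function \(K(h)+\log|h|\) has derivative
\((1-k(h))/h\), which is smooth on \(\R\). Hence \(g\) extends smoothly across
\(0\). Since \(K\) vanishes near \(\pm\pi\), \(g\) is a smooth even function
on \(\T\). Thus \(g(h)=\sum_{j\ge0}c_j\cos jh\), with real, rapidly decaying
\(c_j\). Put \(c_j^\pm=\max(\pm c_j,0)\) and
\[
Y_\pm(\theta)=\sum_{j\ge0}\sqrt{c_j^\pm}\,
\bigl(\eta_j\cos j\theta+\eta_j'\sin j\theta\bigr),
\]
where the \(\eta_j,\eta_j'\) are independent standard Gaussian variables,
independent of \(\phi\) and of the scale field. The fields \(Y_\pm\) are
almost surely smooth, and their covariances are \(\sum_jc_j^\pm\cos jh\).
Therefore \(\phi+Y_-\) and \(X+Y_+\) have the same covariance, and so the same
law, on \((0,1)\). When \(\varepsilon\) is smaller than the distance from
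\(\operatorname{supp}\psi\) to \(\{0,1\}\), it follows that
\begin{equation}\label{eq:law}
\psi M_\varepsilon[\phi+Y_-]\ \stackrel{\mathrm{law}}{=}\
\psi M_\varepsilon[X+Y_+].
\end{equation}
By independence, the two sides equal
\(w_{-,\varepsilon}\,\psi M_\varepsilon[\phi]\) and
\(w_{+,\varepsilon}\,\psi M_\varepsilon[X]\), where
\[
w_{\pm,\varepsilon}
=\exp\bigl(\sqrt2\,Y_\pm^\varepsilon-\E[(Y_\pm^\varepsilon)^2]\bigr)
\longrightarrow
w_\pm:=\exp\bigl(\sqrt2\,Y_\pm-\E[Y_\pm^2]\bigr)
\]
uniformly, almost surely. By Definition~\ref{def:chaos} and
Theorem~\ref{thm:construction}(iii), the two sides of \eqref{eq:law} converge
weakly in probability to the two measures in the statement.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:line} and Lemma~\ref{lem:multiplier}, almost surely
\(\sqrt{2/\pi}\,w_+\psi\mu\in\mathcal{R}_\alpha\). By
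Proposition~\ref{prop:transfer}, the same is true of \(w_-\psi\Mc\).
Lemma~\ref{lem:multiplier}, applied with \(1/w_-\), gives
\(\psi\Mc\in\mathcal{R}_\alpha\) almost surely.

The law of \(\Mc\) is rotation invariant, so \(\psi\) may be replaced here by
any of its rotations. Choose finitely many rotations whose sum \(\Psi\) is
strictly positive on \(\T\). Then \(\Psi\Mc\in\mathcal{R}_\alpha\) almost
surely. A last application of Lemma~\ref{lem:multiplier}, with \(1/\Psi\),
gives \(\Mc\in\mathcal{R}_\alpha\) almost surely.
\end{proof}

\end{document}
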